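\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ord}{\operatorname{ord}}

\title{The reducible polars of a smooth plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the smooth plane curves of degree $d\ge4$ with infinitely many reducible polars. For all other curves we bound the number of reducible polars linearly in $d$, which is the correct order of growth, and we establish extremal properties of Klein's quartic and Wiman's sextic.
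\end{abstract}

\section*{Introduction}

Since the work of E.~Bertini \cite{Ber} in 1896 it has been known that a general plane quartic has $21$ reducible polars; see \cite{DK} for a modern treatment. P.~Pokora and J.~Ro\'e \cite{PR} studied them for Klein's quartic
$$x^3y+y^3z+z^3x=0.$$
They proved that its $21$ reducible polars form an arrangement of $21$ lines and $21$ conics with $42$ nodes, $252$ triple points and $189$ quadruple points, so that its Harbourne index is $-71/23$. They also found $45$ reducible polars of Wiman's smooth sextic, each containing a line. The conics were studied further in \cite{GP}, and pull-backs of line arrangements by other morphisms gave more negative Harbourne indices in \cite{PR2}.

The results of \cite{PR} concern two particular curves and rest on their automorphism groups. In this work we consider all smooth plane curves. For such a curve $C$, let $N(C)$ be the number of its reducible polars, non-reduced ones included, let $\cK(C)$ be their union, and let $\lambda(C)$ be the number of lines that are components of polars.

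\begin{maintheorem}
Let $C=V(F)$ be a smooth plane curve of degree $d\ge4$.
\begin{enumerate}
\item $N(C)$ is infinite if and only if, in suitable coordinates, either
\begin{enumerate}
\item[\rm(I)] $F=f(x,y)+z^d$, or
\item[\rm(II)] $F_x=u(x,z)^m$ and $F_y=v(y,z)^m$ for some forms $u,v$ and some $m\ge2$.
\end{enumerate}
\item In all other cases $N(C)<2254\,d$. For every $d\ge6$ there are curves with $3d+3\le N(C)<\infty$.
\item If $N(C)$ is finite, then $\lambda(C)\le18d-51$. If moreover $d\le6$, or if the Hessian of $C$ is smooth, then
$$\lambda(C)\le12d-27.$$
Klein's quartic and Wiman's sextic attain this bound.
\item If $d=4$ and the reducible polars are nodal and pairwise transverse, then the Harbourne index of $\cK(C)$ is at least $-71/23$. Equality holds exactly when $\cK(C)$ has the same singularities as for Klein's quartic.
\end{enumerate}
\end{maintheorem}

We are not aware of an earlier finiteness criterion, or of an earlier linear bound for $N(C)$. Curves of type (I) are said to be of Sebastiani--Thom type, and they are also the exceptions to the Torelli theorem of Ueda and Yoshinaga \cite{UY}. The key to part 1 is that the poles of an infinite family of reducible polars move on a line. This is special to nets of polars: the endomorphisms classified by Dabija and Jonsson \cite{DJ} give base point free nets whose reducible members move on a conic or a cubic. The constant in part 2 comes from crude estimates, and we do not determine the exact maximum of $N(C)$ for $d\ge5$.

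Section \ref{sec:net} collects the basic facts on polars. Sections \ref{sec:infinite}, \ref{sec:linear} and \ref{sec:lines} contain the classification, the bound for $N(C)$ and the bounds for $\lambda(C)$. Section \ref{sec:harbourne} deals with the singularities of $\cK(C)$ for quartics, and Section \ref{sec:examples} with Wiman's sextic and the lower bound.

The ground field is $\bbC$.

\section{The net of polars}\label{sec:net}

Throughout, $C=V(F)$ is smooth of degree $d\ge4$, and $n=d-1$. We use the same letter for a point and a vector representing it, and for a curve and its equation. The polar with pole $p$ is $P_p=\partial_pF$, where $\partial_p$ is the derivative in the direction $p$. The gradient map
$$\phi=(F_x,F_y,F_z):\bbP^2\longrightarrow\check\bbP^2$$
is a finite morphism of degree $n^2$, and a point $\xi$ lies on $P_p$ if and only if $p$ lies on the line $\phi(\xi)$. In particular, distinct polars have no common component. Singular points of polars lie on the Hessian, which has degree $3(n-1)$. Hence at most $3(n-1)$ polars are non-reduced.

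Polars satisfy the reciprocity relation
\begin{equation}\label{eq:rec}
\partial_qP_p=\partial_pP_q .
\end{equation}
It has the following immediate consequence.

\begin{lemma}\label{lem:tangent}
If $\xi$ is a singular point of $P_q$ and a smooth point of $P_p$, then the tangent line to $P_p$ at $\xi$ passes through $q$. \qed
\end{lemma}

We shall also use a version of the Cayley--Salmon method for counting lines on a surface; compare \cite{Per} for foliations.

\begin{lemma}\label{lem:count}
Let $X$ be a smooth projective threefold and $X\to\bbP^2$ a flat family of curves, with relative canonical class $\omega$. Let $h$ be a nef divisor which is positive on every component of every fibre. An irreducible surface $S\subset X$ dominating the base contains at most $S(S+\omega)h$ components of reduced fibres.
\end{lemma}
\begin{proof}
Differentiating an equation of $S$ along the fibres gives a section of $\cO_S(S+\omega)$. It is nonzero by generic smoothness, and it vanishes on each of the components in question. Now intersect its zero scheme with $h$.
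\end{proof}

\section{Curves with infinitely many reducible polars}\label{sec:infinite}

The poles of the reducible polars form a closed subset of $\bbP^2$. We first determine which curves it can contain.

\begin{proposition}\label{pro:line}
If $T\subset\bbP^2$ is an irreducible curve and $P_t$ is reducible for all $t\in T$, then $T$ is a line.
\end{proposition}
\begin{proof}
Suppose that $\tau=\deg T\ge2$. Over a smooth dense open subset $T^\circ\subset T$ the polars are reduced, and their irreducible components are parametrized by an \'etale cover of degree at least $2$. Complete it to a finite map $\gamma:\widetilde T\to T^\nu$ from a smooth projective curve to the normalization of $T$. We obtain plane curves $D_s$, $s\in\widetilde T$, with
$$P_t=\prod_{\gamma(s)=t}D_s$$
up to a scalar, where the factors are repeated according to the ramification of $\gamma$. This gives the following rule.
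\begin{quote}
$(*)$ For $t\in T^\circ$, the intersection number of the line $\phi(\xi)$ with $T$ at $t$ is the sum of the vanishing orders of $s\mapsto D_s(\xi)$ at the points over $t$.
\end{quote}
Recall also that a general tangent line to $T$ has contact of order two, and meets $T$ transversely at $\tau-2$ further points, which avoid any prescribed finite set.

\emph{Step 1: $\widetilde T$ is connected.} Fix a connected component, and let $A_t$ be the corresponding factor of $P_t$, of degree $a>0$. A general line $\ell$ meets $T$ in $\tau$ points, and the polars of any two of them meet transversely in the $n^2$ points of the fibre of $\phi$ over $\ell\in\check\bbP^2$. Since $\ell$ is general, each point of this fibre lies on the same number $\tau_1$ of the curves $A_t$, $t\in T\cap\ell$. Each $A_t$ contains $an$ points of the fibre, and any two share $a^2$ of them. Counting incidences,
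$$n^2\tau_1=\tau an,\qquad n^2\tau_1(\tau_1-1)=\tau(\tau-1)a^2 .$$
Thus $a/n=\tau_1/\tau=(\tau_1-1)/(\tau-1)$, which forces $a=n$. So $\widetilde T$ is connected, and all $D_s$ have the same degree $k$.

\emph{Step 2: $k=1$.} Let $p\in T$ be general, let $s_1\ne s_2$ lie over $p$, and let $Z$ be the finite scheme $D_{s_1}\cap D_{s_2}$. The partial derivatives of $P_p$ vanish on $Z$, so by \eqref{eq:rec}
\begin{equation}\label{eq:vanish}
\partial_pP_t|_Z=0\quad\text{for all }t.
\end{equation}
For $\xi\in Z$, rule $(*)$ shows that $\phi(\xi)$ is the tangent to $T$ at $p$. It also shows that $s\mapsto D_s(\xi)$ has only simple zeros: $s_1$, $s_2$, and one over each further point of $T\cap\phi(\xi)$. Trivialize $\cO(1)$ on $Z$ and consider
$$\Lambda=\frac{\partial_pD_s}{D_s}\Big|_Z\in H^0(\cO_Z)\otimes\bbC(\widetilde T).$$

We locate the poles of the component of $\Lambda$ at $\xi\in Z$. It is regular wherever $D_s(\xi)\neq0$. Near a zero $s_0\ne s_1,s_2$ we have $P_{\gamma(s)}=D_sU_s$ with $U_{s_0}(\xi)\ne0$, so \eqref{eq:vanish} gives $\Lambda=-\partial_pU_s/U_s$, which is regular. Near $s_i$, the restriction of $D_s$ to $Z$ is a unit times a local parameter of $\widetilde T$. Hence $\Lambda$ has at most simple poles at $s_1,s_2$ and no others. Its trace under $\gamma$ is $\partial_pP_t/P_t|_Z=0$.

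The functions on $\widetilde T$ with such poles and with trace zero form a space of dimension at most one. Indeed, such a function that is regular at $s_1$ is regular at $s_2$ because of the trace, hence constant, hence zero. A nonzero element of this space is nonconstant, and so has a zero. Therefore $\Lambda$ vanishes at some $s^*\in\widetilde T$, and $\partial_pD_{s^*}$ vanishes on $Z$. The ideal of $Z$ is generated by two forms of degree $k$, so $\partial_pD_{s^*}=0$. In other words, $D_{s^*}$ is a union of lines through $p$.

For a fixed $s^*$, the equation $\partial_pD_{s^*}=0$ defines a proper linear subspace of poles, which meets $T$ in finitely many points. So infinitely many $s^*$ arise as $p$ varies. For some of them $D_{s^*}$ is irreducible, and thus $k=1$.

\emph{Step 3: $\tau\ge3$.} Suppose that $\gamma$ is ramified. Then some $P_q$ contains a multiple line $\Gamma$. Take $s$ general, $t=\gamma(s)$ and $\xi=D_s\cap\Gamma$. The line $\phi(\xi)$ joins $t$ to $q$, so it is not tangent to $T$ at $t$. By $(*)$, $\xi$ is a smooth point of $P_t$, and Lemma \ref{lem:tangent} gives $q\in D_s\subset P_t$. Then $T$ is contained in the line $\phi(q)$, which is absurd. So $\gamma$ is a nontrivial connected \'etale cover. Hence $T$ is not rational, and $\tau\ge3$.

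\emph{Step 4: the contradiction.} Let $q\in T$ be general and let $t\ne q$ be a point of $T$ on the tangent line at $q$. By $(*)$, the polar $P_q$ consists of $n\ge3$ lines, no three of them concurrent, and each of its nodes is a smooth point of $P_t$. By Lemma \ref{lem:tangent}, the line of $P_t$ through such a node contains $q$. The nodes are not collinear, so at least two lines of $P_t$ pass through $q$. By $(*)$, the line $\phi(q)$ is then the tangent to $T$ at $t$. This tangent does not contain $q$, so $q\notin P_q$. Hence the vertices of a triangle contained in $P_q$ are joined to $q$ by three distinct lines of $P_t$. By $(*)$ again, $t$ is a flex of $T$, contrary to the generality of $q$.
\end{proof}

\begin{theorem}\label{thm:infinite}
$N(C)$ is infinite if and only if $C$ is of type {\rm(I)} or {\rm(II)}.
\end{theorem}
\begin{proof}
For both types, all members of the pencil $\langle F_x,F_y\rangle$ are reducible. Conversely, if $N(C)$ is infinite, Proposition \ref{pro:line} allows us to assume that this pencil consists of reducible curves. By Bertini's theorem,
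$$F_x=A(u,v),\qquad F_y=B(u,v),$$
where $u,v$ are coprime forms of some degree $k$, and $A(U,V)$, $B(U,V)$ are coprime binary forms of degree $m\ge2$. No point $q=[a:b:0]$ satisfies $\partial_qu=\partial_qv=0$, for otherwise $\partial_q^2F=0$ and $C$ would be singular at $q$.

In a relation $\sum_i c_iu^iv^{m-1-i}=0$ with coefficients of degree $k-1$, all $c_i$ vanish: $u$ divides $c_0$, so $c_0=0$, and we continue by induction. Therefore $F_{xy}=F_{yx}$ gives the identity
\begin{equation}\label{eq:formal}
A_Uu_y+A_Vv_y=B_Uu_x+B_Vv_x
\end{equation}
in five \emph{independent} variables $U,V,x,y,z$. It holds for every choice of basis $u,v$ of the pencil $\langle u,v\rangle$.

The map $[A:B]$ has at least two critical values. After linear changes of $(x,y)$ and of $(u,v)$ we may thus assume $U^2\mid A$ and $V^2\mid B$. Evaluate \eqref{eq:formal} at $(U,V)=(0,1)$, where $A_U=A_V=0$ and $B_V\neq0$. We find a nonzero $v_0\in\langle u,v\rangle$ independent of $x$. Symmetrically, some nonzero $u_0\in\langle u,v\rangle$ is independent of $y$.

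If $u_0$ and $v_0$ are proportional, choose a basis with $v=z^k$. Then \eqref{eq:formal} reads $A_Uu_y=B_Uu_x$, where $A_U,B_U$ are not both zero. So $u_x$ and $u_y$ are linearly dependent, and we obtain a point $q$ of the excluded kind.

Hence we may take $u=u_0(x,z)$ and $v=v_0(y,z)$ as a basis. Then $u_x,v_y\ne0$, and \eqref{eq:formal} reads $A_Vv_y=B_Uu_x$. If $A_V=B_U=0$, the curve is of type (II). Otherwise $u_x$ and $v_y$ are proportional, so both are multiples of $z^{k-1}$. Then $z^{k-1}$ divides $u$ and $v$, and $k=1$. After adding multiples of $z$ to $x$ and $y$, the forms $F_x,F_y$ do not involve $z$, and the curve is of type (I).
\end{proof}

\begin{remark}
If $d-1$ is prime, the only curve of type (II) is the Fermat curve, which is of type (I). In general the second type is needed. Take $F_x=(x^2-z^2)^2$ and $F_y=(y^2-z^2)^2$, with a general coefficient of $z^5$ in $F$. This quintic is smooth. Its second partial derivatives span a space of dimension $5$, whereas for type (I) the dimension is at most $4$.
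\end{remark}

\section{The number of reducible polars}\label{sec:linear}

Our plan, in the spirit of the polynomial method of Guth and Katz \cite{GK}, is to place a component of every reduced reducible polar on one surface of small degree, and then apply Lemma \ref{lem:count}. Some components of this surface may be one-parameter families of polars, so we begin with an auxiliary estimate for such families. For pencils, estimates of this kind go back to Ruppert \cite{Rup} and Vistoli \cite{Vis}.

\begin{lemma}\label{lem:family}
Let $T\subset\bbP^2$ be an irreducible curve of degree $\beta$ such that $P_t$ is irreducible for general $t\in T$. Then at most $50n\beta$ of the polars $P_t$, $t\in T$, are reduced and reducible.
\end{lemma}
\begin{proof}
Let $B$ be the normalization of $T$, let $Y_0\subset\bbP^2\times B$ be the family of polars, and let $Y$ be the minimal resolution of the normalization of $Y_0$. Write $f:Y\to B$ for the fibration, $\Phi$ for a general fibre, $g$ for its genus, $H$ for the pull-back of a line, and $K=K_Y-f^*K_B$. Then $H^2=\beta$ and $H\Phi=n$. The direct image of $\cO(K)$ on $Y_0$ is contained in the relative dualizing sheaf, which is the restriction of $\cO(n-3)\boxtimes\cO_B(1)$. In particular, the rank $g$ bundle $f_*\cO(K)$ embeds in a sum of copies of $\cO_B(1)$. We get
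$$KH\le(2n-3)\beta,\qquad \chi:=\deg f_*\cO(K)\le g\beta .$$

The divisor $L=K+2H$ is nef. Indeed, $x\,dy-y\,dx$ gives a nonzero section of it, so an irreducible curve $E$ with $LE<0$ has $E^2<0$ and $KE<0$. It cannot dominate $B$, since Hurwitz's formula would give $(K+E)E\ge0$. So it is a $(-1)$-curve in a fibre. By minimality $HE\ge1$, and then $LE>0$, a contradiction. Put
$$s=L\Phi/n=(2g-2+2n)/n>0.$$

For each polar to be counted, choose a point $b_i\in B$ over its pole and an irreducible component of degree $k_i\le n/2$. Let $D_i\subset f^{-1}(b_i)$ be its strict transform, and let $\nu_i=-D_i^2>0$. We claim that
\begin{equation}\label{eq:three}
\sum_i\nu_i\le8sn\beta,\qquad
\sum_i\frac{(LD_i-sk_i)^2}{\nu_i}\le4sn\beta,\qquad
\sum_i\frac{k_i}{\nu_i}\le4n\beta .
\end{equation}

\emph{First inequality.} The differences of Euler numbers $e_b=e(f^{-1}(b))-e(\Phi)$ are nonnegative \cite[III.11.4]{BHPV}. By Noether's formula and $L^2\ge0$,
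$$\sum_be_b=12\chi-K^2\le12g\beta+4KH+4H^2\le(12g+8n-8)\beta\le6sn\beta .$$
Write the fibre over $b_i$ as $\sum m_aE_a$, and put $E=\sum E_a$. If $\mu(E)$ is the total Milnor number of $E$, then
$$e_{b_i}=\sum_a(m_a-1)KE_a-E^2+\mu(E).$$
Since the polar is reduced, $D_i$ has multiplicity one and the multiple components are contracted in $Y_0$. So the first sum is nonnegative, by minimality. Moreover $\mu(E)\ge D_i(E-D_i)$ and
$$-E^2=\sum_{a<c}\frac{(m_a-m_c)^2}{m_am_c}E_aE_c .$$
As $1+(m-1)^2/m\ge3m/4$, we obtain $e_{b_i}\ge\frac34\sum_{E_a\ne D_i}m_aE_aD_i=\frac34\nu_i$, and the first inequality follows.

\emph{Second inequality.} Let $\Delta$ be a $\mathbb Q$-divisor with $\Delta\Phi=0$. By the Hodge index theorem, $\Delta+\sum(\Delta D_i/\nu_i)D_i$ has nonpositive square, that is,
\begin{equation}\label{eq:hodge}
\sum_i(\Delta D_i)^2/\nu_i\le-\Delta^2 .
\end{equation}
For $\Delta=L-sH$ the right side is at most $2s\,LH\le4sn\beta$.

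\emph{Third inequality.} Let $B'\subset Y$ be the preimage of a general line. It is a smooth irreducible curve of degree $n$ over $B$, unramified over the $b_i$. Let $Y'$ be the minimal resolution of the normalization of $Y\times_BB'$, let $\sigma$ be the tautological section of $Y'\to B'$, and let $H'$ be the pull-back of $H$.

Where $B'$ crosses a fibre component of multiplicity $m$, the fibre product has local equation $w^m=w'^m$, so its normalization consists of $m$ sheets, each locally isomorphic to $Y$. At the other points of $B'$ the map $f$ is smooth. Hence the normal bundle of $\sigma$ is the restriction to $B'$ of the line bundle of vector fields tangent to the fibres of $f$. The class of that bundle is $-K+\sum(m_a-1)E_a$, the sum running over the components of all fibres. Thus $-\sigma^2\le KH$.

Put $\Delta=\sigma-H'/n$. From $\sigma H'=\beta$ and $H'^2=n\beta$ we get $-\Delta^2\le KH+\beta/n\le2n\beta$. The curve $D_i$ has $n$ copies in distinct fibres of $Y'$, and $\sigma$ meets exactly $k_i$ of them. So \eqref{eq:hodge}, applied on $Y'$, gives
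$$\sum_i\frac{k_i(n-k_i)}{n\nu_i}\le2n\beta .$$
Since $k_i\le n/2$, the third inequality follows.

To conclude, note that $p_a(D_i)\le\binom{k_i-1}2$, so $LD_i\le k_i^2+\nu_i$ by adjunction. By \eqref{eq:three}, at most $32n\beta$ indices have $\nu_i\ge s/4$, and at most $2n\beta$ have $\nu_i<s/4$ and $k_i\ge s/2$. The remaining ones satisfy
$$sk_i-LD_i\ge k_i(s-k_i)-\nu_i>s/4,$$
so each contributes more than $s/4$ to the second sum in \eqref{eq:three}. There are at most $16n\beta$ of them.
\end{proof}

\begin{lemma}\label{lem:G}
Let $a=\lfloor(n-1)/2\rfloor$. There is a nonzero form $G(\xi,p)$ of bidegree $(a,45)$ such that, whenever $P_p$ is reduced, $G(\cdot,p)$ vanishes on every component of $P_p$ of degree at most $n/2$.
\end{lemma}
\begin{proof}
Let $\cR\subset\bbP^2\times\bbP^2$ be defined by the three derivatives of $P_p(\xi)$ with respect to $\xi$, which have bidegree $(n-1,1)$. A general polar is smooth and only finitely many are non-reduced, so $\cR$ is a complete intersection curve. Twist its Koszul resolution by $\cO(a,0)$. The terms of second degree $-1$ and $-2$ are acyclic, and the last term has no $H^3$. Hence $H^1(\mathcal I_\cR(a,0))=0$ and $h^0(\cO_\cR(a,0))\le\binom{a+2}2$.

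A general linear form in $p$ is a nonzerodivisor on $\cR$ and cuts out a scheme of length $3(n-1)^2$. Therefore
$$h^0(\cO_\cR(a,45))\le\binom{a+2}2+135(n-1)^2<1081\binom{a+2}2=h^0(\cO(a,45)),$$
where we used $\binom{a+2}2\ge n(n+2)/8$. So some $G\ne0$ vanishes on $\cR$.

Let $P_p=DD'$ be reduced, with $\deg D\le n/2$. The scheme $(D\cap D')\times\{p\}$ is contained in $\cR$, so $G(\cdot,p)$ belongs to the ideal $(D,D')$. Since $a<\deg D'$, it is a multiple of $D$.
\end{proof}

\begin{theorem}
If $N(C)$ is finite, then $N(C)<2254(d-1)$.
\end{theorem}
\begin{proof}
The threefold $X=\{(\xi,p):P_p(\xi)=0\}$ is a $\bbP^1$-bundle over the first factor and a flat family of curves over the second. Its Picard group is generated by the pull-backs $h,\pi$ of lines from the two factors, and
$$h^3=0,\qquad h^2\pi=1,\qquad h\pi^2=n,\qquad\omega=(n-3)h+\pi .$$
As $a<n$, the form $G$ of Lemma \ref{lem:G} cuts out a divisor on $X$. Its components $S_j$ have classes $a_jh+b_j\pi$, with $a_j,b_j\ge0$, $\sum a_j\le a$ and $\sum b_j\le45$. Every reduced reducible polar has a component on some $S_j$.

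If $S_j$ dominates the plane of poles, Lemma \ref{lem:count} shows that it accounts for at most
$$S_j(S_j+\omega)h=a_j+b_j\bigl(2a_j+n-3+n(b_j+1)\bigr)\le a_j+48nb_j$$
polars. Otherwise its image is a curve $T$. Since $N(C)$ is finite, the general polar over $T$ is irreducible, so $S_j$ is the pull-back of $T$ and $\deg T=b_j$. By Lemma \ref{lem:family}, it accounts for at most $50nb_j$ polars. Adding the non-reduced polars, we find
\[N(C)\le a+50\cdot45\,n+3(n-1)<2254\,n.\qedhere\]
\end{proof}

\section{Lines contained in polars}\label{sec:lines}

In this section $N(C)$ is finite. Call a line \emph{special} if it is contained in a polar, or equivalently if $\phi$ maps it to a line. For a point $\xi$ and a direction $v$, put
$$W=\det(\phi,\partial_v\phi,\partial_v^2\phi)(\xi),\qquad W'=\partial_vW=\det(\phi,\partial_v\phi,\partial_v^3\phi)(\xi).$$
By Euler's formula, adding a multiple of $\xi$ to $v$ leaves $W$ unchanged and adds a multiple of $W$ to $W'$. So it makes sense to speak of the common roots of $W$ and $W'$ among the lines through $\xi$.

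\begin{lemma}\label{lem:degenerate}
If $W$ and $W'$ have a common root for general $\xi$, then $\lambda(C)\le9n-18$.
\end{lemma}
\begin{proof}
Consider the flag variety of pairs $(\xi,\ell)$, with hyperplane classes $h,\check h$, as a family of lines over $\check\bbP^2$. Here $\omega=\check h-2h$. The Wronskian $W$ is a section of $(3n-6)h+3\check h$, and it vanishes on the fibre over $\ell$ exactly when $\ell$ is special. So $W\neq0$, and every component of its divisor dominates $\check\bbP^2$. By Lemma \ref{lem:count}, a component of class $ah+b\check h$ contains at most $(2b+1)a+b(b-1)$ fibres.

By hypothesis, $W'$ vanishes on a component with $b\ge1$. As $W'$ is the derivative of $W$ along the fibres, this component is multiple. Hence all components have $b\le1$, and $\lambda(C)\le3(3n-6)$.
\end{proof}

The bound $9n-18$ is stronger than those of the next two propositions. In their proofs we may therefore assume that $W$ and $W'$ have no common root for general $\xi$.

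\begin{proposition}\label{pro:18}
One has $\lambda(C)\le18d-51$.
\end{proposition}
\begin{proof}
Choose general coordinates. Restrict $W,W'$ to directions $v=(v_1,v_2,0)$, and let $R_z$ be the resultant of these two binary forms. It is a nonzero form in $\xi$ of degree $4(3n-3)+3(3n-4)=21n-24$. If $R_x$ is defined in the same way with $v=(0,v_2,v_3)$, the invariance under $v\mapsto v+c\xi$ gives $x^{12}R_z=z^{12}R_x$. So on the chart $z=1$ the polynomial $R_z$ has degree at most $21n-36$.

On this chart, $R_z$ is a universal polynomial in the entries of the $3$-jet of $\phi$. So is $J=\det(\phi,\phi_x,\phi_y)$, and as such $J$ is irreducible. A general jet with $J=0$ has a direction $v$ with $\partial_v\phi\in\bbC\phi$, which is a common root of $W$ and $W'$. Hence there is a universal factorization $R_z=J\Sigma$.

The jets for which $\phi,\partial_v\phi,\partial_v^2\phi,\partial_v^3\phi$ lie in a two-dimensional subspace for some $v\neq0$ form an irreducible set, being the image of a vector bundle over $\bbP^1\times\bbP^2$. On this set $R_z$ vanishes and $J$ does not vanish identically, so $\Sigma$ vanishes on it. Thus, for our map $\phi$, the nonzero polynomial $\Sigma$ vanishes on every special line. Since $J$ is an equation of the Hessian, of degree $3n-3$, we have $\deg\Sigma\le18n-33=18d-51$.
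\end{proof}

For $d=4$ this bound equals $12d-27=21$. The next two degrees need a different argument.

\begin{proposition}\label{pro:sextic}
If $d=5$, then $\lambda(C)\le31$. If $d=6$, then $\lambda(C)\le45$.
\end{proposition}
\begin{proof}
We use a known fact (compare \cite{EF}). If a vector bundle $E$ on the plane restricts to $\bigoplus\cO(a_i)$ on some line, then $2\operatorname{ch}_2(E)\le\sum a_i^2$, and equality implies $E\cong\bigoplus\cO(a_i)$. Indeed, the restriction sequences give $h^0(E(j))\le h^0(\bigoplus\cO_{\bbP^2}(a_i+j))$, and Riemann--Roch for large $j$ gives the inequality. In case of equality all restriction maps on sections are surjective. The splitting then lifts to a map $\bigoplus\cO_{\bbP^2}(a_i)\to E$, whose determinant is a nonzero constant.

Let $\cE$ be the bundle on $\check\bbP^2$ with fibre $H^0(\cO_\ell(n))$ at $\ell$. It is the $n$-th symmetric power of a rank two bundle with determinant $\cO(1)$, and it has a resolution
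$$0\to\cO(-1)^{\binom{n+1}2}\to\cO^{\binom{n+2}2}\to\cE\to0 .$$
So $\operatorname{ch}_2(\cE)=-n(n+1)/4$. The polars define a map $\cO^3\to\cE$ which drops rank exactly at the special lines. Its cokernel $\cM$ is torsion free, and fails to be locally free at these $\lambda(C)$ points. Hence
$$\lambda(C)\le\operatorname{length}(\cM^{**}/\cM)=\operatorname{ch}_2(\cM^{**})+n(n+1)/4 .$$

Restrict to the pencil $\Pi$ of lines through a general point $\xi$. Taylor expansion at $\xi$ identifies $\cE|_\Pi$ with $\bigoplus_{j=0}^n\cO(j)$. Since $W,W'$ have no common root, the map $\cO^3\to\bigoplus_{j=0}^3\cO(j)$ has rank three everywhere, and its cokernel is $\cO(6)$. So $\cM|_\Pi$ is an extension of $\cO(6)$ by $\bigoplus_{j=4}^n\cO(j)$.

For $n=4$ the splitting type is $(5,5)$ or $(4,6)$, and $\lambda(C)\le26+5=31$. For $n=5$ it is $(5,5,5)$ or $(4,5,6)$, which gives $\lambda(C)\le45$ or $\lambda(C)\le46$. If $\lambda(C)=46$, then $\cM^{**}\cong\cO(4)\oplus\cO(5)\oplus\cO(6)$, and there is a nonzero map $\cE\to\cO(4)$. This is impossible, because $\cE^*(4)\cong\cE(-1)$ has no sections.
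\end{proof}

For the rest of this section, assume that the Hessian determinant defines a smooth curve $R$, of degree $r=3(n-1)$. The Hessian matrix $M$ then has rank two along $R$, and its kernel defines the Steiner map $p:R\to\bbP^2$. The adjugate of $M$ is a nowhere vanishing multiple of $pp^T$, so $\deg p^*\cO(1)=(n-1)r$. From $M\xi=n\phi(\xi)\ne0$ we get $p(\xi)\ne\xi$ and $\phi\cdot p=0$. For $\xi\in R$, put
$$\phi_j=(\partial^j_{p(\xi)}\phi)(\xi),\qquad\sigma_j=\det(\phi,\phi_2,\phi_j),$$
where $p(\xi)$ is kept constant when differentiating. Then $\sigma_j$ is a section of $\cO_R(3n-2-j)\otimes p^*\cO(j+2)$. This bundle has degree $(8n-10)r$ for $j=3$, and $(9n-12)r$ for $j=4$.

\begin{lemma}\label{lem:Z}
Each special line $\ell$ determines an effective divisor $Z_\ell$ of degree $2n-2$ on $R$, along which all $\sigma_j$ vanish. These divisors are pairwise disjoint. If $Z_\ell$ contains a point of $C$, then $C$ and $R$ meet there with multiplicity $d-2$.
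\end{lemma}
\begin{proof}
The map $\phi$ sends $\ell$ onto a line with degree $n$. Let $Z_\ell\subset\ell$ be its ramification scheme, of length $2n-2$. It is the scheme on which $M$, restricted to the two-dimensional subspace representing $\ell$, drops rank. As $M\xi\ne0$, the kernel is a line subbundle over $Z_\ell$. So $Z_\ell$ is a subscheme of $R$, and $p$ maps this scheme into $\ell$. If $\ell\subset P_q$, it follows that $q\cdot\phi_j=\partial_p^jP_q$ vanishes on $Z_\ell$ for all $j\ge0$. Hence so does $\sigma_j$.

A point $\xi\in Z_\ell$ determines $\ell$ as the line through $\xi$ and $p(\xi)$, which proves disjointness. If also $\xi\in C$, then $\ell$ is the tangent line $\phi(\xi)$, and so it contains $q$. The binary form $F|_\ell$ is then killed by $\partial_q$, and is a $d$-th power. Finally, at a point where the tangent has contact of order $e$, a curve meets its Hessian with multiplicity $e-2$.
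\end{proof}

\begin{lemma}\label{lem:flex}
Suppose that $\sigma_3=0$. Then $\sigma_4\ne0$. Moreover, at every point of $C\cap R$ the intersection multiplicity is $d/3$, and $\sigma_4$ vanishes to order at least $d/3-1$.
\end{lemma}
\begin{proof}
Parametrize $R$ near such a point by a vector $\xi(t)$, and represent the Steiner map by a vector $p(t)$. Dots denote derivatives in $t$, and $\sim$ denotes equality up to a unit. Put $g_j=(\partial_p^jF)(\xi)$, so that $\rho=\ord g_0$ is the intersection multiplicity. Let
$$w=\xi-d\cdot\frac{g_0}{\dot g_0}\,\dot\xi,\qquad a_j=w\cdot\phi_j .$$
Then $\phi\cdot w=0$ and $w(0)=\xi(0)$. So $p,w$ form a basis of the kernel of $\phi$, and $p\times w\sim\phi$. By Jacobi's formula, $\phi_2\sim\nabla\det M\sim\xi\times\dot\xi$. Consequently
$$a_2=0,\qquad\sigma_j\sim g_3a_j,\qquad g_3=p\cdot\phi_2\sim\det(w,\dot\xi,p)\sim\phi\cdot\dot\xi=\dot g_0 .$$
In particular $\ord g_3=\rho-1$, and $\sigma_4$ vanishes to at least this order.

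We have $\phi\cdot\dot p=-\dot\phi\cdot p=-\dot\xi^TMp=0$. After rescaling $p$, we may thus assume $\dot p=\beta w$ with $\beta$ holomorphic. Then
$$\dot g_j=\dot\xi\cdot\phi_j+j\beta a_{j-1},\qquad a_j=(d-j)g_j-d\cdot\frac{g_0}{\dot g_0}\,(\dot\xi\cdot\phi_j).$$
Hence, if $a_{j-1}=a_j=0$ and $g_j\ne0$, comparing leading terms gives
\begin{equation}\label{eq:orders}
d\cdot\ord g_j=(d-j)\rho .
\end{equation}

By hypothesis $a_3=0$, so \eqref{eq:orders} gives $d=3\rho$, and $\rho\ge2$. As $\phi\cdot\dot\xi$ has order $\rho-1$, we can write $\dot\xi=\alpha p+\alpha'w+O(t^{\rho-1})$. Here $\alpha(0)\ne0$, because $\dot\xi(0)$ is not proportional to $\xi(0)$. Then $\dot g_3=\alpha g_4+O(t^{\rho-1})$, so $\ord g_4=\rho-2$. If $\sigma_4=0$, then $a_4=0$, and \eqref{eq:orders} gives $d=2\rho$, a contradiction.
\end{proof}

\begin{theorem}
If the Hessian of $C$ is smooth, then $\lambda(C)\le12d-27$.
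\end{theorem}
\begin{proof}
If $\sigma_3\ne0$, Lemma \ref{lem:Z} gives $(2n-2)\lambda(C)\le(8n-10)r$. If $\sigma_3=0$, the two lemmas show that $C\cap R$ consists of $3r$ points, none of them in any $Z_\ell$. These points account for at least $(n-2)r$ of the $(9n-12)r$ zeros of $\sigma_4$, so the same inequality holds. In both cases $\lambda(C)\le12n-15=12d-27$.
\end{proof}

\section{Harbourne indices}\label{sec:harbourne}

Every reducible cubic contains a line. So Theorem \ref{thm:infinite} and Proposition \ref{pro:18} give the following.

\begin{corollary}\label{cor:quartic}
A smooth quartic which is not of type {\rm(I)} satisfies $N(C)\le\lambda(C)\le21$. \qed
\end{corollary}

The Harbourne index of a reduced curve of degree $e$, whose singularities are ordinary points of multiplicities $m_1,\dots,m_k$, is $h=(e^2-\sum m_i^2)/k$. We shall use Langer's inequality \cite[Proposition 11.3.1]{Lan}: if an arrangement of $N$ lines has $t_r$ points of multiplicity $r$, and $t_r=0$ for $r>2N/3$, then $\sum_{r\ge2}rt_r\ge N(N+3)/3$.

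\begin{proposition}
Let $C$ be a smooth quartic whose reducible polars are nodal and pairwise transverse. Then $h(\cK(C))\ge-71/23$. Equality holds if and only if there are $21$ reducible polars and the singularities of $\cK(C)$ are $42$ nodes, $252$ triple points and $189$ quadruple points.
\end{proposition}
\begin{proof}
A quartic of type (I) has a triple line among its polars, so Corollary \ref{cor:quartic} applies. Put $N=N(C)$; it is positive because reducible cubics have codimension two. The total number $\delta$ of nodes of the individual reducible polars satisfies $\delta\le3N$ and $\delta\le2\lambda(C)\le42$.

The curve $\cK(C)$ is the pull-back by $\phi$ of the $N$ lines dual to the poles. Let $t_r$ refer to these lines, and put $s=\sum t_r$, $f=\sum rt_r$. By transversality, the singularities of $\cK(C)$ are the $\delta$ nodes together with $9t_r$ ordinary $r$-fold points for each $r\geq2$. With $c=71/23$, the claimed inequality becomes
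$$Q:=9(f-N-cs)+(4-c)\delta\le0 .$$

If $N\le8$, at most two points have multiplicity $r\ge4$, and they share at most one line. So $f-3s\le\max(N-3,0)<2N/3$, and $Q<0$.

Let $N\ge9$. A pencil of cubics with nine distinct base points defines an elliptic surface of Euler number $12$, so it has at most six reducible members. Hence $t_r=0$ for $r>6$, and Langer's inequality gives $f\ge N(N+3)/3$. From $\sum r(r-1)t_r=N(N-1)$ and $\sum(r-3)(r-4)t_r\ge0$ we get $12s\ge6f-N(N-1)$. Substituting first for $s$ and then for $f$,
$$Q\le\frac{21}{23}\Bigl(\delta-\frac{N(71-3N)}4\Bigr).$$
For $9\le N\le21$ we have $N(71-3N)/4\ge42$, with equality only for $N=21$. So $Q\le0$. Equality means that $N=21$, $\delta=42$, $f=168$, and $t_r=0$ for $r\ne3,4$. The last two conditions amount to $t_3=28$ and $t_4=21$.
\end{proof}

By \cite[Section 2]{PR}, Klein's quartic satisfies the hypothesis and attains equality, both here and in Corollary \ref{cor:quartic}. We do not know whether it is the only quartic whose arrangement has these singularities.

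\section{Remarks on Wiman's sextic and other examples}\label{sec:examples}

For curves of type (I) or (II), the six second partial derivatives of $F$ are linearly dependent. So by Theorem \ref{thm:infinite}, their independence guarantees that $N(C)$ is finite.

Consider Wiman's smooth sextic
$$F=10x^3y^3+9z(x^5+y^5)-45x^2y^2z^2-135xyz^4+27z^6 .$$
Give $x,y,z$ the weights $1,-1,0$ modulo $5$. The second partials are nonzero and have distinct weights, except for $F_{xy}$ and $F_{zz}$, which are not proportional. So $N(C)$ is finite. By \cite[Section 8]{PR}, each of the $45$ lines of Wiman's arrangement lies in a polar. Proposition \ref{pro:sextic} shows that there are no others, and that no smooth sextic with finitely many reducible polars has more.

It remains to prove the lower bound in the Main Theorem.

\begin{proposition}
For $d\ge6$ and general $c$, the curve defined by
$$F=x^d+y^d+z^d+c\,x^2y^2z^{d-4}$$
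is smooth and satisfies $3d+3\le N(C)<\infty$.
\end{proposition}
\begin{proof}
The curve is smooth for $c=0$, hence for general $c$. Its second partials are nonzero and no two share a monomial, so $N(C)$ is finite. The polars $F_x,F_y,F_z$ are divisible by $x,y,z$ respectively. Write the last monomial of $F$ as $x^iy^jz^k$. Whenever $t^d=j/i$, direct substitution shows that the polar $-jF_x+itF_y$ vanishes on the line $y=tx$. This gives $d$ more poles, and the same computation applies to the other two pairs of variables.
\end{proof}

\begin{question}
Does $N(C)\le12d-27$ hold whenever $N(C)$ is finite? Is the maximum equal to $3d+3$ for large $d$?
\end{question}

\end{document}
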